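\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand{\bbox}{\hfill\quad\rule[-1.5pt]{4pt}{9pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{thm}{}[section]

\title{Polynomial bounds for chromatic number:\\ excluding a disjoint union}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a forest $H$ {\em good} if the chromatic number of $H$-free graphs is at most a polynomial in their clique number.
Scott, Seymour and Spirkl showed that adding a star to a good forest, as a new component, gives a good forest; this was later
extended from stars to good paths and good brooms. We settle the general case: a forest is good if and only if all its
components are good. In fact, for every bipartite graph $H$, every $H$-free graph can be partitioned into polynomially many
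parts (in terms of its clique number), each of which is a single vertex or excludes a component of $H$. We also prove that every
graph is self-isolating, answering a question of Chudnovsky, Scott, Seymour and Spirkl.
\end{abstract}

\section{Introduction}

Our starting point is a conjecture of Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner}:
\begin{thm}\label{GS}
{\bf Conjecture: }If $H$ is a forest, then the chromatic number of $H$-free graphs is bounded by a function of their clique number.
\end{thm}
(Graphs are finite and simple. A {\em copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$, and $G$ is {\em $H$-free}
if there is none. Chromatic number and clique number are written $\chi$ and $\omega$.)

A class of graphs is {\em polynomially $\chi$-bounded} if some polynomial $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its
members $G$; and, as in~\cite{poly6}, a forest $H$ is {\em good} if the $H$-free graphs form such a class.
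Bria\'nski, Davies and Walczak~\cite{BDW} refuted Esperet's conjecture that a hereditary class with any bound on $\chi$ in terms of
$\omega$ has a polynomial one. The following case of that conjecture survives:
\begin{thm}\label{polyGS}
{\bf Conjecture: }Every forest is good.
\end{thm}
The trees known to be good are those with no five-vertex path $P_5$ (the double stars and their subtrees)~\cite{poly3}, and $P_5$
itself, by a theorem of Nguyen~\cite{P5}.

An easy induction on $\omega$ reduces \ref{GS} to trees, but it loses an exponential factor, and whether \ref{polyGS} reduces to
trees has been an open problem~\cite{poly2,poly6,poly7,pure}. The earlier results are as follows (a {\em broom} is a path with
some leaves attached at one end).
\begin{thm}\label{known}
Let $H'$ be a good forest and $J$ a good tree. Their disjoint union is good if:
\begin{itemize}
\item $J$ is a star {\rm(A. Scott, P. Seymour and S. Spirkl~\cite{poly2})}; or
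\item $J$ is a path {\rm(M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl~\cite{poly6})}; or
\item $J$ is a broom {\rm(T. Nguyen~\cite{pure})}.
\end{itemize}
\end{thm}
For arbitrary components, Nguyen, Scott and Seymour~\cite{poly8} proved that bounds of the form $\omega^{O(\log\omega)}$ are
preserved by disjoint union. Our main theorem removes the restriction on $J$ from \ref{known}:
\begin{thm}\label{main}
A forest is good if and only if each of its components is good.
\end{thm}
With~\cite{poly3,P5}, this gives the next result. In particular every $P_5$-free forest is good, which was left open in~\cite{pure}.
\begin{thm}\label{doublestars}
If each component of a forest $H$ is either $P_5$-free or isomorphic to $P_5$, then $H$ is good.
\end{thm}

We will strengthen \ref{main} in two directions. The first does not mention colouring, and needs no assumption that the
components are good.
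\begin{thm}\label{partition}
For every bipartite graph $H$ there exists $c$ with the following property. If $w\ge 2$, and $G$ is $H$-free with $\omega(G)\le w$,
then $V(G)$ can be partitioned into at most $w^c$ sets, each of which either has one vertex or induces a $J$-free subgraph for some
component $J$ of $H$.
\end{thm}
That some function of $w$ suffices here follows from a theorem of Chudnovsky, Scott and Seymour~\cite{pairs}.
Let $f_H(w)$ be the supremum of $\chi(G)$ over all $H$-free graphs $G$ with $\omega(G)\le w$. If $H$ is a forest and $w\ge 2$, then
$$\max_J f_J(w)\le f_H(w)\le w^c\max\bigl(1,\max_J f_J(w)\bigr),$$
where $J$ ranges over the components of $H$: the first inequality holds because $J$-free graphs are $H$-free, and the second by
\ref{partition}. This implies \ref{main}. The factor $w^c$ is needed, and $c$ must depend on $H$. For if $H$ is a matching with
$k\ge 3$ edges, then $f_J=1$; but graphs with no stable set of size $k$ are $H$-free, and so Spencer's lower bound for Ramsey
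numbers~\cite{spencer} gives $f_H(w)\ge w^{(k+1)/2-o(1)}$.

The second direction allows $H$ to be any graph. We abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$,
where $G[X]$ is the subgraph induced on $X$; and two sets are {\em anticomplete} if they are disjoint and no edge joins them.
A graph $H$ is {\em self-isolating}~\cite{poly6} if for every non-decreasing polynomial $\psi:\mathbb{N}\to\mathbb{N}$ there is a
polynomial $\phi$ such that every graph $G$ with $\chi(G)>\phi(\omega(G))$ has a set $X$ of vertices with $\chi(X)>\psi(\omega(X))$,
where either $G[X]$ is $H$-free or $X$ is anticomplete to a copy of $H$. The argument of~\cite{poly2} shows that stars have this
property. Chudnovsky, Scott, Seymour and Spirkl proved it for paths~\cite{poly6} and for complete graphs and complete bipartite
graphs~\cite{poly7}, and asked in~\cite{poly7} whether it might hold for all graphs. It does:
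\begin{thm}\label{isolating}
Every graph is self-isolating.
\end{thm}
This gives a second proof of \ref{main}, and extends it to every {\em hereditary} class (one closed under induced subgraphs):
\begin{thm}\label{classes}
Let $\mathcal{C}$ be a hereditary class and $H$ a graph. If the $J$-free members of $\mathcal{C}$ are polynomially $\chi$-bounded for
each component $J$ of $H$, then so are the $H$-free members of $\mathcal{C}$.
\end{thm}

Both proofs first solve a fractional version of the problem, by the counting argument of section 2, and then round it.
For \ref{partition} the rounding uses VC-dimension (section 3), and for \ref{isolating} it uses a greedy covering of a product
space (section 4). We obtain no new good trees, so \ref{polyGS} itself remains open; and we have not decided whether
\ref{partition} holds for graphs $H$ that are not bipartite.

\section{Finding a sparse pair}

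We may ignore the null graph throughout. For $v\in V(G)$, let $N(v)$ be its set of neighbours, and let $M(v)=V(G)\setminus N(v)$;
note that $v\in M(v)$. For a set or sequence $X$ of vertices, $M(X)$ is the set of all vertices with no neighbour in $X$.
A sequence of vertices, possibly with repetitions, is {\em stable} if no two of its terms are adjacent. A {\em measure} on $G$ is a
probability distribution on $V(G)$. We begin with a standard consequence of the weighted form of Tur\'an's theorem.

\begin{thm}\label{turan}
Let $\omega(G)\le w$, let $\mu$ be a measure on $G$, and let $x_1,\ldots,x_k$ be chosen independently from $\mu$, where $k\ge 1$.
For every $Y\subseteq V(G)$, the probability that $(x_1,\ldots,x_k)$ is stable and has all its terms in $Y$ is at least
$w^{-\binom{k}{2}}\mu(Y)^k$.
\end{thm}
\Proof
We use induction on $k$. By conditioning $\mu$ on $Y$, we may assume that $Y=V(G)$. The case $k=1$ is trivial, and the case $k=2$
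is the theorem of Motzkin and Straus~\cite{MS}; it says that $\EE\,\mu(M(x_1))\ge 1/w$. For $k\ge 3$, fix $x_1$ and apply the
inductive hypothesis with $Y=M(x_1)$. By convexity, the required probability is at least
$$w^{-\binom{k-1}{2}}\,\EE\bigl[\mu(M(x_1))^{k-1}\bigr]\ge w^{-\binom{k-1}{2}-(k-1)}=w^{-\binom{k}{2}},$$
and \ref{turan} follows.~\bbox

Let $\mu,\nu$ be measures on $G$, and let $\eps,\eta>0$. An {\em $(\eps,\eta)$-sparse pair for $(\mu,\nu)$} is a pair $(A,B)$ of
subsets of $V(G)$, not necessarily disjoint, such that $\mu(A)\ge\eta$, $\nu(B)\ge\eta$, and
$\nu(N(v)\cap B)\le \eps\nu(B)$ for every $v\in A$.
A {\em model} of a graph $J$ in $G$ is a sequence $(x_u:u\in V(J))$ of vertices of $G$, possibly with repetitions, such that for all
distinct $u,v\in V(J)$, the vertices $x_u,x_v$ are adjacent if and only if $uv\in E(J)$.

When there are no sparse pairs, we can pass from stable sequences to models by putting in one edge at a time, as in the usual
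proof of the counting lemma for regular pairs.

\begin{thm}\label{count}
Let $J$ be a graph with $m$ edges, let $0<\eps\le 1/2$, and let $\eta>0$. For each $u\in V(J)$ let $\mu_u$ be a measure on $G$, and
choose $x_u$ from $\mu_u$, independently. Suppose that the ends of each edge of $J$ can be named $u,v$ so that there is no
$(\eps,\eta)$-sparse pair for $(\mu_u,\mu_v)$. If $(x_u:u\in V(J))$ is stable with probability $q$, then it is a model of $J$ with
probability at least $\eps^m q-\eta$.
\end{thm}
\Proof
Number the edges of $J$. For $0\le i\le m$, let $Q_i$ be the event that $x_u,x_v$ are nonadjacent whenever $u,v$ are nonadjacent in
$J$, and adjacent whenever $uv$ is one of the first $i$ edges. Let $q_i$ be its probability. Thus $q_0\ge q$, and $Q_m$ is the
event that we have a model.

\step{1}{$q_i\ge \eps(q_{i-1}-\eta)$ for $1\le i\le m$.}

\noindent
Let $uv$ be the $i$th edge, with its ends named as in the hypothesis, and fix all the random vertices except $x_u,x_v$.
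Since $Q_{i-1}$ says nothing about the adjacency of $x_u$ to $x_v$, it now takes the form ``$x_u\in A$ and $x_v\in B$'' for some sets
$A,B$, possibly empty; and $Q_i$ asks in addition that $x_u,x_v$ are adjacent. We claim that the conditional probability of $Q_i$ is
at least $\eps(\mu_u(A)\mu_v(B)-\eta)$. If $\mu_v(B)<\eta$, this quantity is negative. Otherwise, since there is no sparse pair,
the set of $x\in A$ with $\mu_v(N(x)\cap B)\le\eps\mu_v(B)$ has $\mu_u$-measure less than $\eta$. So the conditional probability is
at least $(\mu_u(A)-\eta)\eps\mu_v(B)$, which implies the claim. Averaging over the fixed vertices gives (1).

\medskip
If $q_{i-1}\ge\eps^{i-1}q-\eta$, then (1) gives $q_i\ge \eps^iq-2\eps\eta\ge\eps^iq-\eta$. Hence \ref{count} follows by induction.~\bbox

The next result is a relative of a theorem of Fox and Sudakov~\cite{FS}, that an $H$-free graph has either a clique or an
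anticomplete pair of polynomial size. When $H$ is bipartite we can allow two different measures, and this will be important.

\begin{thm}\label{sparse}
For every bipartite graph $H$ and $0<\eps\le 1/2$ there is an integer $a\ge 1$ with the following property. Let $w\ge 2$, and let $G$
be $H$-free with $\omega(G)\le w$. Let $\mu,\nu$ be measures on $G$, such that vertices chosen independently from $\mu$ and $\nu$ are
nonadjacent (or equal) with probability at least $1/w$. Then there is an $(\eps,w^{-a})$-sparse pair for $(\mu,\nu)$.
\end{thm}
\Proof
Let $t=|V(H)|$, and form $J$ from $H$ by attaching a new leaf to every vertex. Then $J$ has a bipartition $(L,R)$ with $|L|=|R|=t$.
No two vertices of $J$ have the same set of neighbours, so a model of $J$ has no repeated terms. Since $G$ is $H$-free, it
contains no model of $J$.

Choose $x_u$ from $\mu$ for $u\in L$, and from $\nu$ for $u\in R$, all independently, and let $q$ be the probability that the
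whole sequence is stable. Write ${\bf x}=(x_u:u\in L)$ and $p=w^{-\binom{t}{2}}$. Let $Z=\nu(M({\bf x}))$ if ${\bf x}$ is stable, and
$Z=0$ otherwise. If $y$ is a further independent vertex chosen from $\nu$, then $\EE Z$ is the probability that ${\bf x}$ is stable
and has all its terms in $M(y)$. By \ref{turan} and convexity,
$$\EE Z\ge p\,\EE\bigl[\mu(M(y))^t\bigr]\ge pw^{-t}.$$
Now fix ${\bf x}$ and apply \ref{turan} to $(x_u:u\in R)$, with $Y=M({\bf x})$. We obtain
$$q\ge p\,\EE\bigl[Z^t\bigr]\ge p^{t+1}w^{-t^2}\ge w^{-t^3}.$$
Let $J$ have $m$ edges, and take an integer $a>t^3+m\log_2(1/\eps)$. Then $\eps^mq>w^{-a}$. As there is no model of $J$,
\ref{count} shows that the required sparse pair exists.~\bbox

\section{Excluding a bipartite graph}

Let $\mathcal{F}$ be a family of subsets of a finite set $U$. The {\em traces} of $\mathcal{F}$ on $Y\subseteq U$ are the sets
$F\cap Y$ with $F\in\mathcal{F}$. We say $Y$ is {\em shattered} if all its subsets are traces, and the {\em VC-dimension} of
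$\mathcal{F}$ is the largest size of a shattered set. We use two classical facts. The first is the Sauer--Shelah
lemma~\cite{sauer,shelah}, and the second is the theorem of Vapnik and Chervonenkis~\cite{VC}, with the bound from~\cite{talagrand,LLS}.

\begin{thm}\label{VC}
There is an absolute constant $K\ge 1$ such that the following hold whenever $\mathcal{F}$ has VC-dimension at most $d$, where $d\ge 1$:
\begin{itemize}
\item $\mathcal{F}$ has at most $(n+1)^d$ traces on any set of size at most $n$; and
\item for every probability distribution $\pi$ on $U$ and $0<\delta<1$, there is a sequence $u_1,\ldots,u_n$ in $U$ with
$1\le n\le Kd/\delta^2$, such that for every $F\in\mathcal{F}$ the proportion of its terms that lie in $F$ differs from $\pi(F)$
by at most $\delta$.
\end{itemize}
\end{thm}
We also use the minimax theorem, in this form:
\begin{thm}\label{minimax}
Let $\mathcal{X}$ be a family of subsets of $V(G)$, such that every measure on $G$ gives measure at least $\gamma$ to some member of
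$\mathcal{X}$. Then there is a probability distribution on $\mathcal{X}$ such that each vertex belongs to the random member with
probability at least $\gamma$.
\end{thm}

Excluding a bipartite graph and a clique is known to bound the VC-dimension of the neighbourhoods (see for instance~\cite{density6}).
We need the bound to be polynomial.

\begin{thm}\label{dimension}
For every bipartite graph $H$ there is an integer $b\ge 1$ such that if $w\ge 2$, and $G$ is $H$-free with $\omega(G)\le w$, then
$\{N(v):v\in V(G)\}$ has VC-dimension at most $w^b$.
\end{thm}
\Proof
Take $a$ as in \ref{sparse} with $\eps=1/4$, and put $\eta=w^{-a}$. Let $Y$ be a nonempty shattered set, and let $\nu$ be uniform on
$Y$. For each subset of $Y$ select one vertex whose neighbourhood has that trace, and let $\mu$ be uniform on the $2^{|Y|}$ selected
vertices. Vertices chosen independently from $\mu$ and $\nu$ are adjacent with probability exactly $1/2$, so by \ref{sparse} there is
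a $(1/4,\eta)$-sparse pair $(A,B)$ for $(\mu,\nu)$. We may assume that $B\subseteq Y$, and then $|B|\ge\eta|Y|$.

If $x$ is chosen from $\mu$, then $|N(x)\cap B|$ is binomially distributed, with mean $|B|/2$ and variance $|B|/4$; and it is at most
$|B|/4$ whenever $x\in A$. By Chebyshev's inequality,
$$\eta\le\mu(A)\le \frac{4}{|B|}\le\frac{4}{\eta|Y|}.$$
Hence $|Y|\le 4\eta^{-2}\le w^{2a+2}$, and we may take $b=2a+2$.~\bbox

If $\mathcal{E}$ is a family of subsets of $V(G)$, let us call $X\subseteq V(G)$ {\em $\mathcal{E}$-free} if it includes no member of
$\mathcal{E}$. Here is the main step. Its last part, rounding a fractional cover by means of VC-dimension, is the
$\eps$-net method of Haussler and Welzl~\cite{HW}.

\begin{thm}\label{cover}
For every bipartite graph $H$ and integer $h\ge 1$ there exists $c$ with the following property. Let $w\ge 2$, let $G$ be $H$-free
with $\omega(G)\le w$, and let $\mathcal{E}$ be a family of $h$-element subsets of $V(G)$. Then $V(G)$ is the union of at most $w^c$
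sets, each of which is $\mathcal{E}$-free or equals $M(E)$ for some $E\in\mathcal{E}$.
\end{thm}
\Proof
Let $\eps=1/(6h)$. Take $a$ as in \ref{sparse}, $b$ as in \ref{dimension} and $K$ as in \ref{VC}, and put
$$\eta=w^{-a},\qquad d=w^b,\qquad r=\lceil Kd/\eps^2\rceil.$$
Say that $R\subseteq V(G)$ {\em determines} $X\subseteq V(G)$ if whether a vertex $v$ belongs to $X$ depends only on $N(v)\cap R$.
Let $\mathcal{X}$ consist of all the sets $M(E)$ with $E\in\mathcal{E}$, and all the $\mathcal{E}$-free sets that are determined by a
set of size at most $r$. Since $E$ determines $M(E)$ and $h\le r$, every member of $\mathcal{X}$ is determined by a set of size at
most $r$.

\step{1}{For every measure $\mu$ on $G$, some $X\in\mathcal{X}$ satisfies $\mu(X)\ge\eta/2$.}

\noindent
By \ref{turan} with $k=2$, we may apply \ref{sparse} with $\nu=\mu$; let $(A,B)$ be an $(\eps,\eta)$-sparse pair for $(\mu,\mu)$.
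Let $\mu_B$ be $\mu$ conditioned on $B$. By \ref{VC} there are vertices $y_1,\ldots,y_n$, with $1\le n\le r$, such that for every
vertex $v$ the proportion of these terms that are adjacent to $v$ is within $\eps$ of $\mu_B(N(v))$. Let $X$ be the set of vertices
for which this proportion is at most $2\eps$. Then $\{y_1,\ldots,y_n\}$ determines $X$; and $A\subseteq X$, so $\mu(X)\ge\eta$.
If $X$ is $\mathcal{E}$-free we are done, so let $E\in\mathcal{E}$ with $E\subseteq X$. Each $v\in E$ satisfies
$\mu_B(N(v))\le 3\eps=1/(2h)$. Therefore $\mu_B(M(E))\ge 1/2$, and $\mu(M(E))\ge\eta/2$. So (1) holds.

\medskip
For $v\in V(G)$, let $\mathcal{X}_v$ be the set of members of $\mathcal{X}$ that contain $v$.

\step{2}{The family $\{\mathcal{X}_v:v\in V(G)\}$ of subsets of $\mathcal{X}$ has VC-dimension at most $4d^2r$.}

\noindent
Suppose that it shatters $\{X_1,\ldots,X_n\}$. Some set $R$ of at most $rn$ vertices determines all of $X_1,\ldots,X_n$.
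Two vertices that lie in different subfamilies of $\{X_1,\ldots,X_n\}$ have different sets of neighbours in $R$, so the neighbourhoods
have at least $2^n$ traces on $R$. By \ref{VC}, $2^n\le (rn+1)^d$. Since $\log_2(x+1)\le 2\sqrt{x}$ for $x\ge 0$, we have
$n\le 2d\sqrt{rn}$, and (2) follows.

\medskip
By (1) and \ref{minimax}, there is a probability distribution $\pi$ on $\mathcal{X}$ with $\pi(\mathcal{X}_v)\ge\eta/2$ for every
$v\in V(G)$. Apply \ref{VC} to $\pi$ and the family in (2), with $\delta=\eta/4$. We obtain at most $64Kd^2r\eta^{-2}$ members of
$\mathcal{X}$, and every vertex lies in at least one of them. Since $w\ge 2$, their number is at most $w^c$ for some $c$ depending
only on $H$ and $h$.~\bbox

We can now deduce \ref{partition}, which was the following:
\begin{thm}\label{partition2}
For every bipartite graph $H$ there exists $c$ with the following property. If $w\ge 2$, and $G$ is $H$-free with $\omega(G)\le w$,
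then $V(G)$ can be partitioned into at most $w^c$ sets, each of which either has one vertex or induces a $J$-free subgraph for some
component $J$ of $H$.
\end{thm}
\Proof
It is enough to cover $V(G)$ with such sets. We use induction on the number of components of $H$; if there is only one, the set
$V(G)$ will do. So let $H$ be the disjoint union of a component $J$ and a non-null graph $H'$, and let $c'$ satisfy the theorem for $H'$.
Let $h=|V(J)|$, let $\mathcal{E}$ be the family of vertex sets of copies of $J$ in $G$, and take the cover provided by \ref{cover},
with at most $w^{c_0}$ sets say. Its $\mathcal{E}$-free members induce $J$-free subgraphs. For each other member $M(E)$, the set
$M(E)\setminus E$ is anticomplete to a copy of $J$, and so induces an $H'$-free subgraph. Hence $M(E)$ is covered by at most
$w^{c'}+h$ sets of the required kind. Altogether we use at most $w^{c_0}(w^{c'}+h)$ sets, which completes the induction.~\bbox

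\section{Excluding a general graph}

Excluding a non-bipartite graph does not bound VC-dimension, so we need another way to round. The following analogue of
\ref{cover} excludes nothing, but depends on fractional chromatic number instead of clique number. The way we bound the length
of the sequence in its proof is reminiscent of the probabilistic proof of Bollob\'as's two families theorem~\cite{bollobas}.

\begin{thm}\label{boxes}
Let $f\ge 1$, and suppose that there is a probability distribution on the stable sets of $G$ such that each vertex belongs to the
random stable set with probability at least $1/f$. Let $h\ge 1$, and let $\mathcal{E}$ be a family of $h$-element subsets of $V(G)$.
Then $V(G)$ is the union of at most $2f$ sets that are $\mathcal{E}$-free and at most $(2f)^{2h}$ sets $M(E)$ with $E\in\mathcal{E}$.
\end{thm}
\Proof
Let $\Omega$ be the set of stable sets of $G$, let $\pi$ be the given distribution, and give $\Omega^h$ the product measure.
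For $v\in V(G)$ let $S_v$ be the set of members of $\Omega$ containing $v$. Thus $\pi(S_v)\ge 1/f$, and $S_u\cap S_v=\emptyset$
when $u,v$ are adjacent. For each $E\in\mathcal{E}$, fix an ordering $v_1,\ldots,v_h$ of $E$, and define
$$Q(E)=S_{v_1}\times\cdots\times S_{v_h}\subseteq\Omega^h.$$
Let $\delta=(2f)^{-2}$. Take a longest sequence $E_1,\ldots,E_n$ in $\mathcal{E}$ (possibly empty) such that for each $i$, the set
$Q(E_i)\setminus\bigcup_{j<i}Q(E_j)$ has measure at least $\delta^h$. These sets are pairwise disjoint, so
$n\le\delta^{-h}=(2f)^{2h}$. Let $Y$ be the set of vertices that lie in none of $M(E_1),\ldots,M(E_n)$, and for $y\in Y$ let
$$X_y=\{v\in V(G):\pi(S_v\cap S_y)\ge\delta\}.$$

\step{1}{$X_y$ is $\mathcal{E}$-free for each $y\in Y$.}

\noindent
For each $i$, the vertex $y$ has a neighbour $v\in E_i$, and $S_y\cap S_v=\emptyset$. Consequently the Cartesian power $S_y^h$ is
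disjoint from all of $Q(E_1),\ldots,Q(E_n)$. If some $E\in\mathcal{E}$ were included in $X_y$, then $Q(E)\cap S_y^h$ would have measure
$\prod_{v\in E}\pi(S_v\cap S_y)\ge\delta^h$, and we could append $E$ to the sequence. So (1) holds.

\step{2}{$Y$ is covered by at most $2f$ of the sets $X_y$ with $y\in Y$.}

\noindent
Take a longest sequence $y_1,\ldots,y_k$ in $Y$ such that $\pi\bigl(S_{y_i}\setminus\bigcup_{j<i}S_{y_j}\bigr)\ge 1/(2f)$ for each $i$.
Then $k\le 2f$. Let $S$ be the union of $S_{y_1},\ldots,S_{y_k}$, and let $v\in Y$. Since $v$ cannot be appended,
$\pi(S_v\setminus S)<1/(2f)$, and so $\pi(S_v\cap S)>1/(2f)$. Hence $\pi(S_v\cap S_{y_i})\ge 1/(2fk)\ge\delta$ for some $i$,
that is, $v\in X_{y_i}$. So (2) holds.

\medskip
The sets in (2), together with $M(E_1),\ldots,M(E_n)$, form the required cover.~\bbox

The next result is a quantitative form of \ref{isolating}.
\begin{thm}\label{isolating2}
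For every graph $H$ with $h\ge 1$ vertices there exists $C$ with the following property. Let $G$ be a graph and let $s\ge 1$.
Suppose that $\chi(X)\le s$ for every $X\subseteq V(G)$ such that either $G[X]$ is $H$-free or $X$ is anticomplete to a copy of $H$. Then
$$\chi(G)\le C\,\omega(G)^{h^2(h+1)}s^{2h+1}.$$
\end{thm}
\Proof
Let $H$ have $m$ edges, and put
$$w=\omega(G),\qquad \eps=\frac{1}{2h},\qquad f=(h^2+4)\,\eps^{-m}w^{\binom{h+1}{2}}s.$$
Let $\mathcal{E}$ be the family of vertex sets of copies of $H$ in $G$. Every $\mathcal{E}$-free set has chromatic number at most $s$.
So does $M(E)$ for each $E\in\mathcal{E}$, because $M(E)\setminus E$ is anticomplete to $E$, and the vertices in $M(E)\cap E$ have no
neighbours in $M(E)$.

\step{1}{For every measure $\mu$ on $G$, some stable set has measure at least $1/f$.}

\noindent
Let $\alpha$ be the largest measure of a stable set. Then every vertex has measure at most $\alpha$; and every $\mathcal{E}$-free set,
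and every set $M(E)$ with $E\in\mathcal{E}$, has measure at most $s\alpha$.

Suppose that $(A,B)$ is an $(\eps,3s\alpha)$-sparse pair for $(\mu,\mu)$. Since $\mu(A)>s\alpha$, some $E\in\mathcal{E}$ is included
in $A$. But then $\mu(M(E))\ge(1-h\eps)\mu(B)\ge 3s\alpha/2$, which is impossible. So there is no such pair.

Let $J$ be obtained from $H$ by adding an isolated vertex $z$, and choose $x_u$ $(u\in V(J))$ independently from $\mu$.
By \ref{turan} and \ref{count}, they form a model of $J$ with probability at least $\eps^mw^{-\binom{h+1}{2}}-3s\alpha$.
On the other hand, in a model of $J$, either two of the vertices $x_u$ $(u\in V(H))$ are equal, or they form a set $E\in\mathcal{E}$
and $x_z\in M(E)$. The first event has probability at most $\binom{h}{2}\alpha$, and the second at most $s\alpha$. Therefore
$$\eps^mw^{-\binom{h+1}{2}}\le \binom{h}{2}\alpha+4s\alpha\le(h^2+4)s\alpha,$$
and so $\alpha\ge 1/f$, as claimed in (1).

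\medskip
By (1) and \ref{minimax}, $G$ satisfies the hypothesis of \ref{boxes}. Every set in the resulting cover has chromatic number at most
$s$, and so $\chi(G)\le\bigl(2f+(2f)^{2h}\bigr)s\le 2(2f)^{2h}s$. Substituting for $f$ gives \ref{isolating2}.~\bbox

\noindent{\bf Proof of \ref{isolating} and \ref{classes}.}\ \
Let $H$ and $\psi$ be given. If $G$ has no set $X$ as in the definition of ``self-isolating'', then, since $\psi$ is non-decreasing,
the hypothesis of \ref{isolating2} holds with $s=\psi(\omega(G))+1$. So $\phi(x)=Cx^{h^2(h+1)}(\psi(x)+1)^{2h+1}$ has the required
property, and \ref{isolating} follows.

For \ref{classes} we use induction on the number of components of $H$, and may assume that $H$ is the disjoint union of a component
$J$ and a non-null graph $H'$. There is a non-decreasing polynomial $\psi\ge 1$ such that $\chi(G')\le\psi(\omega(G'))$ for every
$G'\in\mathcal{C}$ that is $J$-free or $H'$-free. If $G\in\mathcal{C}$ is $H$-free, then every set anticomplete to a copy of $J$
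induces an $H'$-free member of $\mathcal{C}$. Hence \ref{isolating2}, applied to $J$ with $s=\psi(\omega(G))$, bounds $\chi(G)$ by a
polynomial in $\omega(G)$.~\bbox

\end{document}
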